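\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact third virial coefficient and three-body decay of quasi-1D bosons\\
across wide and narrow confinement-induced resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the three-body problem of quasi-one-dimensional bosons near a
confinement-induced resonance (CIR), in the two-channel model with an
energy-dependent coupling. The model is not integrable. Nevertheless, its
three-body Fredholm determinant is the product of a Bethe-ansatz factor and an
elementary function that describes diffraction. This gives the exact third
virial coefficient for any temperature, detuning, resonance width and
background coupling. At a narrow CIR the diffraction term is as large as the
Bethe-ansatz term. We also obtain the atom-dimer scattering amplitudes in
closed form. The scattering branch, which crosses the CIR without decay at the
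two-body level, has a nonzero three-body decay rate at every finite width. We
give this rate exactly for a thermal gas and show that it is at most of order
$T^3$ at low temperature.
\end{abstract}

\maketitle

\section{Introduction}

A confinement-induced resonance (CIR) makes the coupling of atoms in a tight
waveguide tunable through infinity~\cite{Olshanii}. If the resonance is wide,
bosons realize the integrable Lieb-Liniger (LL) model~\cite{LL,McGuire}, and
the gas can be swept into a long-lived super-Tonks-Girardeau
state~\cite{Haller}. If it is narrow, the coupling depends on the collision
energy~\cite{Yurovsky05}. Cui~\cite{Cui} treated both cases by a second-order
virial expansion. At that order the scattering branch passes through the CIR
without decay, and its thermodynamics is universal at a wide CIR but not at a
narrow one. The second-order theory has since been extended to many transverse
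modes~\cite{KLP} and to anisotropic confinement~\cite{Qin}.

Molecule formation and the loss of integrability first appear with three
atoms. For a constant coupling the third virial coefficient is
known~\cite{YY,Dodd}. For an energy-dependent coupling the asymptotic Bethe
ansatz has been used~\cite{Gurarie,Qi}, but its wave functions fail where
three atoms meet~\cite{KP}. The actual three-body problem has been solved
numerically, both for scattering and for
trimers~\cite{YBO,Yurovsky06,KP}. Analytical results exist for weak breaking
of integrability~\cite{Lamacraft} and near a zero crossing of the
coupling~\cite{PP}. To our knowledge, neither an exact solution nor the third
virial coefficient has been obtained at general width.

Here we obtain both. The main results are the factorization (\ref{main}), the
virial coefficient (\ref{b3}), the atom-dimer amplitudes (\ref{S}) and the
decay rate (\ref{rate}). We use the classical mapping of three particles on a
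line to diffraction in a wedge~\cite{McGuire,wedge3}, together with functional
equations of Malyuzhinets type~\cite{Malyuzhinets}. The closed channel turns
each face of the wedge into a membrane, a boundary condition familiar in
acoustics~\cite{AL}. The new step is the exact evaluation of the trace of the
resolvent. A hint that this is possible came from the quantum
Kadomtsev-Petviashvili model~\cite{KST}, which has a Bethe-ansatz solution and
shares our two-body sector when the background coupling vanishes. We set
$\hbar=k_B=m=1$.

Section II defines the model. Section III derives the third virial coefficient
and examines wide and narrow CIR. Section IV treats the stability of the
scattering branch, and Sec.~V collects the conclusions.

\section{Effective one-dimensional model and scattering}

We describe atoms $\psi$ and closed-channel molecules $\phi$
by~\cite{Yurovsky05}
\begin{equation}
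H=\int dx\Big[-\psi^\dagger\frac{\partial_x^2}{2}\psi
+\phi^\dagger\Big(\nu-\frac{\partial_x^2}{4}\Big)\phi
+\frac{g_{bg}}{2}\psi^{\dagger2}\psi^2
+\frac{\alpha}{\sqrt2}(\phi^\dagger\psi^2+{\rm h.c.})\Big].
\label{H}
\end{equation}
Eliminating $\phi$ gives the coupling of Ref.~\cite{Cui},
\begin{equation}
g(E)=g_{bg}+\frac{\alpha^2}{E-\nu},\qquad
\alpha^2=g_{bg}\,\delta\mu\,W_{1D}>0,\qquad \nu=\delta\mu\,(B-B_{1D}).
\end{equation}
Here $B_{1D}$ and $W_{1D}$ are the position and width of the CIR, and
$\delta\mu$ is the difference of magnetic moments. The model applies at
energies well below the transverse level spacing. Below, ``exact'' always
refers to Eq.~(\ref{H}).

The two-body problem at energy $-\kappa^2$ is encoded in the cubic
\begin{equation}
F(\kappa)=\kappa F_o+F_e=\prod_{j=1}^3(\kappa-\kappa_j),\qquad
F_o=\kappa^2+\nu,\qquad F_e=c\kappa^2+d,
\end{equation}
where $c=g_{bg}/2$ and $d=c\nu-\alpha^2/2$. Indeed $g=2F_e/F_o$, and the
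$T$-matrix is $t=(1/g+1/2\kappa)^{-1}=2\kappa F_e/F$. The zero-energy coupling
is $g_{1D}=2d/\nu$. The phase shift $\delta_k$ satisfies
\begin{equation}
e^{2i\delta_k}=-\frac{F(ik)}{F(-ik)},\qquad
\rho(k)\equiv\frac1{2\pi}\frac{d\delta_k}{dk}
=-\frac1{2\pi}\sum_j\frac{\kappa_j}{k^2+\kappa_j^2},
\end{equation}
and we regard $\rho$ as an even function on the real line. A root with
${\rm Re}\,\kappa_j>0$ is real and describes a dimer. By the Routh-Hurwitz
criterion, all roots have ${\rm Re}\,\kappa_j<0$ exactly when $c>0$ and $d>0$.
We call this the dimer-free region. For $g_{bg},\delta\mu>0$ it is the range
$B>B_{1D}+W_{1D}$.

For three atoms we remove the center of mass and write the energy as $E=-K^2$.
In the coordinates $x=x_2-x_1$ and $y=(2x_3-x_1-x_2)/\sqrt3$, the kinetic
energy is $-\nabla^2$. The interactions act on three lines that cut the plane
into wedges of angle $\pi/3$. Let $\Psi$ be a bosonic solution of
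$(K^2-\nabla^2)\Psi=0$ off these lines, whose normal derivative jumps by
$f(y)$ across each line. Its value on a line is then $-Nf$, where in the
momentum $p$ conjugate to $y$
\begin{equation}
N=\frac1{2\kappa}+X,\qquad \kappa=\sqrt{K^2+p^2},\qquad
X(p,p')=\frac{\sqrt3}{2\pi}\,\frac1{p^2+pp'+p'^2+3K^2/4}.
\end{equation}
The term $X$ comes from the other two lines. It is of trace class, since its
kernel becomes smooth and exponentially decaying after the substitution
$p=K\sinh\theta$. The Schr\"odinger equation requires $f=g(-\kappa^2)\Psi$ on
each line, and therefore involves the operator
\begin{equation}
1+Ng=(1+Xt)(1+g/2\kappa).
\label{split}
\end{equation}
The first factor is the Skorniakov-Ter-Martirosian operator studied
numerically in Refs.~\cite{YBO,Yurovsky06,KP}. We denote its Fredholm
determinant on functions of parity $\sigma=\pm$ by
\begin{equation}
D_\sigma(K)={\det}_\sigma(1+Xt).
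\end{equation}

\section{Third-order virial expansion}

The pressure is $P=(T/\lambda)\sum_nb_nz^n$, with fugacity $z$ and
$\lambda=\sqrt{2\pi/T}$. We define $\Delta b_n=(b_n-n^{-3/2})/\sqrt n$, which
agrees with Ref.~\cite{Cui} for $n=2$. With $a_2=-b_2$ and $a_3=4b_2^2-2b_3$,
the energy density at atom density $n$ is
\begin{equation}
\mathcal E=\frac{nT}{2}\Big[1+(a_2-2T\partial_Ta_2)\,n\lambda
+(a_3-T\partial_Ta_3)(n\lambda)^2+\dots\Big].
\end{equation}

On a ring of length $L$, the few-body partition functions give
$(L/\lambda)b_3=Z_3-Z_1Z_2+Z_1^3/3$. Uncoupled molecules contribute only to
even orders, so we need the change $\Delta Z_3-Z_1\Delta Z_2$ caused by
$g_{bg}$ and $\alpha$. At fixed total momentum, the interactions change
${\rm Tr}(H+K^2)^{-1}$ by ${\rm Tr}[(1+Ng)^{-1}\partial_{K^2}(Ng)]$. The second
factor in Eq.~(\ref{split}) describes a pair and a free spectator, and
contributes exactly $Z_1\Delta Z_2$. In the remainder we let $L\to\infty$, and
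the total momentum supplies a factor $\sqrt3L/\lambda$. Hence (see
Ref.~\cite{BR} for the analogous reduction in 3D)
\begin{equation}
\Delta b_3=\mathcal L[D_+D_-],\qquad
\mathcal L[D]\equiv\frac1{2\pi i}\int e^{K^2/T}\,d\ln D .
\label{b3D}
\end{equation}
The path is a vertical line in the $K^2$ plane, to the right of all zeros and
singularities. Note that $\mathcal L[K^2+E]=e^{-E/T}$.

\subsection{Three-body determinant}

We first take $K>0$ and work in the dimer-free region. There $g(-\kappa^2)$ and
$N$ are positive, so $1+Xt$ is invertible. We shall compute the derivative of
$\ln D_\sigma$ with respect to $d$ at fixed $c$ and $\nu$, denoted by a dot.
Differentiating $1+Xt=(F_o+2NF_e)\kappa/F$ gives
\begin{equation}
\dot D_\sigma/D_\sigma={\rm Tr}_\sigma(\mathcal G-1/F),\qquad
\mathcal G=(F_o+2NF_e)^{-1}2N .
\label{HF}
\end{equation}
The difference $\mathcal G-1/F=(\kappa/F)(1+Xt)^{-1}X(2\kappa F_o/F)$ is of
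trace class.

\emph{Wedge problem.} Let $u=\mathcal Gj$, where $j(y)$ is square integrable
and has parity $\sigma$. The choice $f=2(F_eu-j)$ defines a solution $\Psi$ in
a wedge. On one face it has the value $F_ou$ and the inward normal derivative
$F_eu-j$. On the other face these data are multiplied by $\sigma$. Since
$\kappa N$ is a bounded operator, $F_ou=-Nf$ is a bounded function.

We introduce the Laplace transform along a face,
$\tilde u(\beta)=\int_0^\infty dr\,e^{-Kr\cos\beta}u(r)$, which is even in
$\beta$. The transform of $(K^2-\partial_r^2)u$ is
$K^2\sin^2\!\beta\;\tilde u+h$, with $h=u'(0)+Ku(0)\cos\beta$. Both $u$ and
$u'$ are continuous at $y=0$, so parity leaves a single unknown constant $h_0$:
\begin{equation}
h=h_0\,e_\sigma(\beta),\qquad e_+=\cos\beta,\qquad e_-=1 .
\end{equation}
We also set $\ell=1$ for $\sigma=+$ and $\ell=2$ for $\sigma=-$. In transformed
equations $\kappa$ means $K\sin\beta$. Define
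\begin{equation}
s(\beta)=\widetilde{\partial_n\Psi}+\kappa\tilde\Psi
=F(\kappa)\tilde u-\tilde\jmath+(\kappa+c)h .
\label{s}
\end{equation}
This function is analytic and bounded in the strip
$0\le{\rm Re}\,\beta\le\pi/3$. In polar coordinates $(r,\vartheta)$, the free
solution $e^{-Kr\cos(\vartheta-\beta)}$ decays throughout the wedge. Green's
identity for this solution and $\Psi$ (the global relation of
Ref.~\cite{Fokas}) gives $s(\pi/3-\beta)=-\sigma s(\beta)$.

\emph{Solution of the wedge problem.} Let
\begin{equation}
F_n=F\big(K\sin(\beta+n\pi/3)\big),\qquad M=F_1F_2,\qquad Q=F_0MF_3,\qquad
v=\frac{s}{F_0M}.
\end{equation}
The map $\beta\to-\beta$ exchanges $F_0$ with $F_3$ and $F_1$ with $F_2$. The
map $\beta\to\pi/3-\beta$ leaves $F_0M$ invariant. Moreover $F_0M$ has no
zeros in the strip, because its three arguments have nonnegative real parts
there. Thus $v$ is analytic in the strip, obeys
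$v(\pi/3-\beta)=-\sigma v(\beta)$, and is $O(w^{-3})$ for large
$w=\cos3\beta$. The evenness of $\tilde u$, together with the identity
\begin{equation}
\frac{c+\kappa}{F_0}-\frac{c-\kappa}{F_3}=-\frac{\alpha^2\kappa}{F_0F_3},
\label{id}
\end{equation}
gives on the edge $\beta=i\theta$
\begin{equation}
v(i\theta)-v(-i\theta)=i\eta(\theta),\qquad
\eta=\frac{k\,(2F_o\tilde\jmath-\alpha^2h)}{Q},\qquad k=K\sinh\theta .
\label{jump}
\end{equation}
Here and in all $\theta$ integrals, a function of $\beta$ written without an
argument is taken at $\beta=i\theta$.

The variable $w$ maps the strip onto the plane cut along $(-\infty,-1]$ and
$[1,\infty)$, and Eq.~(\ref{jump}) fixes the jumps across both cuts. Cauchy's
formula yields
\begin{equation}
v(\beta)=-\frac1{2\pi}\int_0^\infty\! d\theta\,\eta\,C_3,\qquad
C_n(\beta,\theta)=\frac{n\sinh n\theta}{\cosh n\theta-\cos n\beta}
-\sigma\frac{n\sinh n\theta}{\cosh n\theta+\cos n\beta}.
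\label{cauchy}
\end{equation}
To find $h_0$ we use a sum rule. Suppose that $Y$ is analytic in the strip, has
the same symmetry as $v$, and is $O(w^{-\ell-1})$. The integrals of
$Y\sin3\ell\beta$ along the two edges are equal by Cauchy's theorem and
opposite by symmetry. Therefore
\begin{equation}
\int_0^\infty d\theta\,\sinh3\ell\theta\,[Y(i\theta)-Y(-i\theta)]=0 .
\label{sum}
\end{equation}
Taking $Y=v$ gives
\begin{equation}
h_0=\frac2I\int_0^\infty\! d\theta\,\sinh3\ell\theta\,\frac{kF_o\tilde\jmath}{Q},
\qquad
I=\int_0^\infty\! d\theta\,\sinh3\ell\theta\,\frac{\alpha^2k\,e_\sigma}{Q}>0 .
\label{I}
\end{equation}
Equations (\ref{s}), (\ref{cauchy}) and (\ref{I}) determine $u$.

We also need $u_0=F^{-1}j$. Since $\dot\delta_k=-kF_o/F_0F_3$ is the imaginary
part of $1/F(ik)$, the dispersion relation reads
$1/F(\kappa)=-(2/\pi)\int_0^\infty dk\,k\dot\delta_k/(k^2+\kappa^2)$. The
operator $(k^2+\kappa^2)^{-1}$ has the kernel
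$e^{-K|y-y'|\cosh\theta}/(2K\cosh\theta)$. Its Laplace transform gives
$\tilde u_0=\tilde\jmath/F_0+\pi^{-1}\int_0^\infty d\theta\,\dot\delta_kC_1\tilde\jmath$.
Subtracting, we find
$\tilde u-\tilde u_0=\int_0^\infty d\theta\,\mathcal K\,\tilde\jmath$ with
\begin{align}
\mathcal K(\beta,\theta)&=\frac{\dot\delta_k}{\pi}
\Big[\frac{M(\beta)}{M(i\theta)}C_3-C_1\Big]
+U(\beta)\,\frac{2kF_o\sinh3\ell\theta}{I\,Q},
\label{kernel}\\
U&=Mv_e-\frac{(\kappa+c)e_\sigma}{F_0},\qquad
v_e(\beta)=\frac1{2\pi}\int_0^\infty\! d\theta\,\frac{\alpha^2k\,e_\sigma}{Q}\,C_3 .
\end{align}
The jump of $v_e$ is $-\alpha^2\kappa e_\sigma/Q$, so Eq.~(\ref{id}) shows that
$U(i\theta)$ is even.

\emph{The trace.} Put $\beta=i\theta'$ in Eq.~(\ref{kernel}). The poles at
$\theta'=\pm\theta$ cancel inside the bracket, so the kernel is smooth. To see
its decay, replace $C_3$ by $C_3\cosh^2\!3\theta/w^2$, both in the bracket and
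in $v_e$. This changes $C_3$ by $(6/\ell)w^{-\ell}\sinh3\ell\theta$, and the
change cancels between the two terms of $\mathcal K$. In the new form, the two
terms of $e^{(\theta'-\theta)/2}\mathcal K$ are
$O(e^{-3\theta-|\theta-\theta'|/2})$ and $O(e^{-3\theta-\theta'/2})$, and so
are their derivatives. Hence $\mathcal K$ is of trace class on
$L^2(e^\theta d\theta)$.

The map $j\mapsto\tilde\jmath(i\theta)$ intertwines $\mathcal G-1/F$ with
$\mathcal K$. It is bounded, and by the uniqueness of Laplace transforms both
it and its adjoint are one-to-one. The two operators therefore have the same
nonzero eigenvalues, with the same multiplicities. By Lidskii's
theorem~\cite{Simon} they have the same trace, so
$\dot D_\sigma/D_\sigma=\int_0^\infty d\theta\,\mathcal K(i\theta,\theta)$.

On the diagonal, the first term of Eq.~(\ref{kernel}) equals
$-\dot\delta_k\,\Xi'(\theta)/\pi$, where
\begin{equation}
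\Xi=\ln M-\frac12\ln\frac{\sinh3\theta}{\sinh\theta}
+\frac\sigma2\ln\frac{\cosh3\theta}{\cosh\theta}
=\ln M-\frac12\ln\Big(3+\frac{4k^2}{K^2}\Big)
+\frac\sigma2\ln\Big(1+\frac{4k^2}{K^2}\Big).
\end{equation}
After integration by parts it contributes
$\int_{-\infty}^\infty dk\,\dot\rho\,\Xi$. Now $M=F(\kappa_+)F(\kappa_-)$ with
$\kappa_\pm=K\cosh(\theta\pm i\pi/6)$. For ${\rm Re}\,\kappa>0$ we have
$\ln F(\kappa)=\int dq\,\rho(q)\ln(\kappa^2+q^2)$, and
\begin{equation}
(\kappa_+^2+q^2)(\kappa_-^2+q^2)=\tfrac9{16}(K^2+E_{k,q})(K^2+E_{k,-q}),\qquad
E_{k,q}=\tfrac43(k^2+kq+q^2).
\label{Ekq}
\end{equation}
Since $\int\rho\,dk=3/2$ is constant, the contribution is
$\dot A_\sigma/A_\sigma$, with
\begin{equation}
\ln A_\sigma=\iint dk\,dq\,\rho(k)\rho(q)\ln\Big(1+\frac{E_{k,q}}{K^2}\Big)
-\frac12\int dk\,\rho(k)\Big[\ln\Big(1+\frac{4k^2}{3K^2}\Big)
-\sigma\ln\Big(1+\frac{4k^2}{K^2}\Big)\Big].
\label{A}
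\end{equation}

For the second term we take $Y=v_e\,(1/F_0+1/F_1+1/F_2)$, which is
$O(w^{-\ell-1})$. Expressing $v_e(\pm\beta)$ through $U$, we obtain
\begin{align}
Y(\beta)-Y(-\beta)&=-\frac{2\kappa F_oU}{Q}
-\frac{\alpha^2\kappa e_\sigma}{Q}\Big(\frac1{F_1}+\frac1{F_2}\Big)
+\frac{e_\sigma}{M}\Big[\frac{c+\kappa}{F_0^2}-\frac{c-\kappa}{F_3^2}\Big]
\nonumber\\
&=-\frac{2\kappa F_oU}{Q}+\partial_d\frac{\alpha^2\kappa e_\sigma}{Q}.
\end{align}
The last step uses the $d$ derivative of Eq.~(\ref{id}). By the sum rule
(\ref{sum}), the trace of the second term of Eq.~(\ref{kernel}) is $\dot I/I$.
We conclude that $D_\sigma/(A_\sigma I)$ does not depend on $d$.

\emph{Normalization.} Define
\begin{equation}
J_\sigma=\frac{9K^8I}{64\pi\ell}
=\frac{9K^4}{64}\int_0^\infty\frac{\alpha^2k^2\,dk}{\pi|F(ik)|^2}\,
\frac{3K^2+4k^2}{M}\Big(1+\frac{4k^2}{K^2}\Big)^{\ell-1},
\label{Jk}
\end{equation}
and let $d\to c\nu$, that is, $\alpha\to0$. Then $D_\sigma$ tends to its LL
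value, for which $F=\kappa+c$. The weight $\alpha^2k^2/\pi|F(ik)|^2$ tends to
$\delta(k-\sqrt\nu)$, and
$\rho\to\rho^{LL}+\frac12\sum_\pm\delta(k\pm\sqrt\nu)$. Write $\xi=1+4\nu/K^2$.
At $k=\sqrt\nu$, Eq.~(\ref{Ekq}) gives
$M\to\frac3{16}K^2(3K^2+4\nu)\,\xi M^{LL}$, and hence
\begin{equation}
J_\sigma\to\frac{3K^2}{4M^{LL}}\,\xi^{\ell-2},\qquad
\frac{A_\sigma}{A_\sigma^{LL}}\to\frac{4M^{LL}}{3K^2}\,\xi^{2-\ell}.
\label{limit}
\end{equation}
So $D_\sigma/(A_\sigma J_\sigma)=D^{LL}_\sigma/A^{LL}_\sigma$.

The derivation above also applies to $F_o=1$ and $F_e=d$, which is the LL
model. There $h$ is absent and $v=O(w^{-1})$. Only the first term of
Eq.~(\ref{kernel}) occurs, and it needs no subtraction: after the same
weighting it is $O(e^{-\theta-|\theta-\theta'|/2})$. Thus
$D^{LL}_\sigma/A^{LL}_\sigma$ is independent of the coupling. It tends to $1$
at zero coupling, and we arrive at
\begin{equation}
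\boxed{\,D_\sigma=A_\sigma J_\sigma\,}.
\label{main}
\end{equation}

\subsection{Virial coefficient at any magnetic field}

For large $K$, the determinant is analytic in $c$, $\nu$ and $d$. Equation
(\ref{main}) therefore holds for all parameters once its right-hand side is
continued analytically. We now make the continuation explicit.

By Eq.~(\ref{id}),
$I=\int_{-\infty}^\infty d\theta\,(\kappa+c)\,e_\sigma\sin3\ell\beta/(F_0M)$.
We shift the path to $\beta=\pi/6+i\theta$ and keep the part even in $\theta$.
This gives
\begin{align}
J_+&=\frac{9\sqrt3K^8}{256\pi}\int_{-\infty}^\infty\! d\theta\,
\frac{(K\cosh2\theta+g_{bg}\cosh\theta)\cosh3\theta}{R(\theta)},\qquad
J_-=\frac{9\sqrt3K^9}{256\pi}\int_{-\infty}^\infty\! d\theta\,
\frac{\sinh\theta\,\sinh6\theta}{R(\theta)},\nonumber\\
R(\theta)&=F(K\cosh\theta)\,F\big(K\cosh(\theta+i\pi/3)\big)\,
F\big(K\cosh(\theta-i\pi/3)\big).
\label{J}
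\end{align}
These integrals are analytic for $|K|>2\max_j|\kappa_j|$, whatever the
parameters, and tend to $1$ as $K\to\infty$.

For $A_\sigma$ we use
$\ln(1+E/K^2)=\int_0^\infty d\tau\,e^{-K^2\tau}(1-e^{-E\tau})/\tau$, which
reduces Eq.~(\ref{A}) to Gaussian averages. In particular
$\mathcal L[A_+A_-]=\Delta b_3^{BA}-3$, where in the dimer-free region
\begin{equation}
\Delta b_3^{BA}=2\iint dk\,dq\,\rho(k)\rho(q)\,e^{-E_{k,q}/T}
-\int dk\,\rho(k)\,e^{-4k^2/3T}.
\label{BA}
\end{equation}
This is the coefficient obtained by iterating the Yang-Yang equation~\cite{YY}
to third order with the phase shift $\delta_k$. It is thus the prediction of
the asymptotic Bethe ansatz. Since
$\int dk\,\rho\,e^{ikx}=\frac12\sum_je^{\kappa_j|x|}$, Fourier transformation
turns all the Gaussian averages into entire functions of the roots. The result,
valid for every $g_{bg}$, $\nu$, $\alpha$ and $T$, is
\begin{equation}
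\boxed{\begin{aligned}
\Delta b_3={}&\frac{\sqrt3\,T}{16\pi}\sum_{i,j=1}^3\iint dx\,dy\;
e^{\kappa_i|x|+\kappa_j|y|-T(x^2-xy+y^2)/4}\\
&-\frac12\sum_{j=1}^3e^{4\kappa_j^2/3T}\,
{\rm erfc}\Big(-\frac{2\kappa_j}{\sqrt{3T}}\Big)
+\mathcal L\Big[\frac{J_+J_-}{K^6}\Big].
\end{aligned}}
\label{b3}
\end{equation}
The first two terms continue $\Delta b_3^{BA}$, and we call the last one the
diffraction term. Equation (\ref{b3}) is the equilibrium coefficient, with all
dimers and trimers included. In the language of Ref.~\cite{Cui}, it describes
the scattering branch where there is no dimer and the attractive branch
elsewhere.

A direct atom-molecule coupling $g_{am}\phi^\dagger\psi^\dagger\psi\phi$ can be
included as well. It is the rank-one potential $(2g_{am}/\sqrt3)\delta(y)$ in
the closed channel, so it multiplies $D_+$ by $1+(2g_{am}/\sqrt3)u(0)$. Here
$u$ is the closed-channel Green's function, which solves the wedge problem with
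$j=0$ and $u'(0^+)=-1/2$. The sum rule (\ref{sum}) fixes $u(0)$. The net effect
is a factor $1+g_{am}/\sqrt{3(K^2+k^2)}$ in the integrand of $J_+$ in
Eq.~(\ref{Jk}). Unless stated otherwise, we keep $g_{am}=0$.

\subsection{Wide CIR}

Let $\alpha^2,\nu\to+\infty$ at fixed $g_{1D}$ and $g_{bg}$. For large $K$, the
$T$-matrix converges boundedly to that of a constant coupling $g_{1D}$. Since
$X$ is of trace class, $D_\sigma\to A_\sigma^{LL}$. Equation (\ref{b3}) then
reduces to its first two terms, with the single root $\kappa_1=-g_{1D}/2$. For
$g_{1D}>0$ this is the Yang-Yang value. For $g_{1D}<0$ it behaves as
$e^{4\kappa_1^2/T}$ at low temperature, which is the Boltzmann factor of
McGuire's trimer~\cite{McGuire}.

\subsection{Narrow CIR}

Consider first the dimer-free side, where Ref.~\cite{Cui} finds a strong
attraction because $\delta_k$ rises by $\pi$ near $k^2=\nu$. We take
$\alpha\to0$ and then $g_{bg}\to0$. Equations (\ref{BA}) and (\ref{limit}) give
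\begin{equation}
\Delta b_3^{BA}=2e^{-4\nu/3T}+e^{-4\nu/T},\qquad
\frac{J_+J_-}{K^6}=\frac1{(K^2+4\nu/3)^2(K^2+4\nu)} .
\end{equation}
For $\nu\ll T$, the asymptotic Bethe ansatz therefore predicts
$\Delta b_3\simeq3$. The diffraction term cancels this completely, as it must
for an ideal mixture of atoms and molecules.

Second, consider the resonance itself, $\nu=0$, with $g_{bg}=0$ and
$\alpha^2\ll T^{3/2}$. To first order in $d=-\alpha^2/2$, Eqs.~(\ref{A}) and
(\ref{J}) give
\begin{equation}
\ln A_\sigma=\Big(\frac{20}{3\sqrt3}+4\sigma\Big)\frac d{K^3},\qquad
\ln J_\sigma=-2\sqrt3\,(1+\sigma)\frac d{K^3}.
\end{equation}
Their sum agrees with the elementary integral
${\rm Tr}_\sigma(Xt)=[2/(3\sqrt3)+\sigma(4-2\sqrt3)]\,d/K^3$. This checks
Eq.~(\ref{main}) in both parity sectors, outside the region where it was
derived. The resulting $\Delta b_3\simeq4\alpha^2/(3\sqrt{3\pi}\,T^{3/2})$ is
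one tenth of the contribution of $A_+A_-$ alone.

\section{Stability of the scattering branch}

When a dimer exists, three atoms can recombine and leave the scattering branch.
To find the rate we need $D_\sigma$ at physical energies.

\subsection{Atom-dimer scattering}

Equation (\ref{I}) can be written as
$J_\sigma=\mathcal A\int_{-\infty}^\infty f_\sigma\,d\theta$, with
\begin{equation}
\mathcal A=\frac{9\alpha^2K^9}{256\pi},\qquad f_\sigma=\frac{\omega_\sigma}{Q},
\qquad\omega_+=\sinh2\theta\,\sinh3\theta,\qquad
\omega_-=\sinh\theta\,\sinh6\theta .
\end{equation}
Here $Q=\prod_aF(K\cosh(\theta+ia))$, and $a$ runs over $\pm\pi/6$ and
$\pm\pi/2$. Let $f$ be any rational function of $e^\theta$ that is regular on
the real axis and vanishes at both ends. Integrating $\theta f$ around the
strip $0<{\rm Im}\,\theta<2\pi$ gives a sum over its poles,
\begin{equation}
\int_{-\infty}^\infty f\,d\theta=-\sum_n\theta_n\,{\rm Res}_{\theta_n}f .
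\label{res}
\end{equation}
Put $\kappa_j=K\cos\varphi_j$. In the dimer-free region, $f_\sigma$ has a first
family of poles at $i(\varphi_j-a)$ and a second family, with opposite
residues, at $i(2\pi-\varphi_j+a)$. Thus $J_\sigma$ is the elementary function
\begin{equation}
J_\sigma=\frac{9\alpha^2K^8}{128\pi}\sum_{j,a}
\frac{(\pi+a-\varphi_j)\;\omega_\sigma\big(i(\varphi_j-a)\big)}
{\sin\varphi_j\,F'(\kappa_j)\prod_{a'\ne a}F\big(K\cos(\varphi_j-a+a')\big)},
\label{Jel}
\end{equation}
where coinciding poles are treated as a limit. The determinant depends only on
the ratios $\kappa_j/K$, and is analytic as long as they avoid $[1,\infty)$.
Equation (\ref{Jel}) therefore holds on the whole physical sheet, with the
principal value of $\varphi_j=\arccos(\kappa_j/K)$. Trimers are the zeros of
$A_\sigma J_\sigma$ below the lowest threshold.

From now on $g_{bg}\ge0$ and $d<0$. For $g_{bg},\delta\mu>0$ this is the range
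$B<B_{1D}+W_{1D}$, which contains the CIR. By Descartes' rule there is exactly
one dimer, $\kappa_1>0$. Its closed-channel fraction is
$Z=2\kappa_1(\kappa_1+c)/F'(\kappa_1)$. At the energy $E=p^2-\kappa_1^2+i0$ we
have $K\sin\varphi_1=-ip$. Reversing the sign of $p$ changes $t$ by an on-shell
term, which has rank one in each parity sector. The elastic $S$-matrix element
is then the usual ratio~\cite{Newton}
$S_\sigma=D_\sigma(-\varphi_1)/D_\sigma(\varphi_1)$.

The replacement $\varphi_1\to-\varphi_1$ raises the first family of poles of
root $1$ by $2\pi i$ and lowers the second by $2\pi i$. Let $r_j$ be the sum of
the residues of $f_\sigma$ over the first family of root $j$. By
Eq.~(\ref{res}), $J_\sigma$ changes by $-2i\gamma_\sigma$, where
$\gamma_\sigma=2\pi\mathcal A\,r_1$.

The number $r_1$ is the residue at $\theta=i(\varphi_1-\pi/6)$ of
$\Omega_\sigma=\sum_{n=0}^5f_\sigma(\theta+in\pi/3)$. Regard $M$ as a function
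of $\theta$ and expand it as $M=\sum_nM_ne^{n\theta}$. The product
$\Pi=Q(\theta)M(\theta+i\pi)$ has period $i\pi/3$ and serves as a common
denominator. The sum over $n$ then selects the harmonics $e^{\pm3\ell\theta}$:
\begin{equation}
\Omega_+=-6(M_1-M_5)\frac{\sinh^23\theta}{\Pi},\qquad
\Omega_-=-6M_5\frac{\sinh^26\theta}{\Pi}.
\end{equation}
The odd harmonics of $M$ are those of
$\sqrt3K\cosh\theta\,[c\zeta^2+c\nu\zeta+d(\nu+3K^2/4)]$, with
$\zeta=K^2(\cosh^2\theta-1/4)$. It follows that
\begin{equation}
\Omega_\sigma=-3\sqrt3\,KG_\sigma\frac{\sinh^23\ell\theta}{\Pi},\qquad
G_+=\frac{g_{bg}(E-\nu)(E-4\nu)+\alpha^2(3E-4\nu)}{8},\qquad
G_-=\frac{g_{bg}E^2}{32}.
\label{G}
\end{equation}
To take the residue we use $K^3\cos3\varphi_1=\kappa_1(\kappa_1^2+3p^2)$,
$K^3\sin3\varphi_1=-ip(3\kappa_1^2+p^2)$ and
$F(-\kappa_1)=-\alpha^2\kappa_1/(\kappa_1+c)$. The result is
\begin{equation}
\gamma_\sigma=-\frac{27\sqrt3}{256}\,
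\frac{ZE^2G_\sigma(\kappa_1^2+3p^2)^2}{p\,|\Phi|^2}
\Big[\frac{4p^2(3\kappa_1^2+p^2)^2}{E^3}\Big]^{\ell-1},\qquad
\Phi=\prod_\pm F\Big(\frac{i\sqrt3\,p\pm\kappa_1}{2}\Big).
\label{gamma}
\end{equation}

The factor $A_\sigma$ is treated in the same way, with the roots regarded as
independent variables. Varying Eq.~(\ref{A}), with
$\partial\delta_k/\partial\kappa_1=k/(k^2+\kappa_1^2)$, gives
$\partial_{\kappa_1}\ln A_\sigma=(2\pi i)^{-1}\int d\theta\,\Xi'/(ik-\kappa_1)$.
This integrand is again rational in $e^\theta$. By Eq.~(\ref{res}), the
replacement $\varphi_1\to-\varphi_1$ changes $\partial_{\kappa_1}\ln A_\sigma$
by $\varrho(-\varphi_1)-\varrho(\varphi_1)$, where
\begin{equation}
\varrho(\varphi)=\frac{\Xi'\big(i(\varphi-\pi/2)\big)}{iK\sin\varphi}
+\sum_\pm\frac1{K\cos(\varphi+\pi/2\pm\pi/6)-\kappa_1}.
\end{equation}
The last two terms of $\Xi$ have period $i\pi$ and drop out. What remains is
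the total $\kappa_1$ derivative of
$\ln[M(i\varphi_1+i\pi/2)/M(i\varphi_1-i\pi/2)]$, and the ratio in this
logarithm is $\Phi/\Phi^*$. For generic $\kappa_2$ and $\kappa_3$,
Eq.~(\ref{res}) also shows that $\partial_{\varphi_1}\ln A_\sigma$ is regular
at $\varphi_1=0$. This fixes the integration constant, so that
$A_\sigma(-\varphi_1)/A_\sigma(\varphi_1)=\Phi/\Phi^*$. We obtain
\begin{equation}
\boxed{\,S_\sigma=\frac{\Phi}{\Phi^*}\Big(1-\frac{2i\gamma_\sigma}{J_\sigma}\Big)},
\label{S}
\end{equation}
both below and above the breakup threshold. The reflection probability is
$|S_+-S_-|^2/4=|\gamma_+/J_+-\gamma_-/J_-|^2$.

Two checks are available for $g_{bg}=0$. As $\nu\to-\infty$, near the threshold
$J_+\simeq1+i\gamma_+$ and $\gamma_+\simeq-2\alpha^2/(\sqrt3\kappa_1^2p)$. The
zero of $J_+$ is a shallow trimer with $2|p|/\sqrt3=\frac83|g_{1D}/2|$, and the
numerical coefficient reported in Ref.~\cite{KP} is $2.66$. Next, with an
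atom-molecule coupling Eq.~(\ref{G}) becomes
$G_+=(3E-4\nu)[\alpha^2+g_{am}(4\nu-E)/6]/8$. Reflection thus disappears for
$g_{am}=6\alpha^2/(E-4\nu)$. This is precisely the coupling obtained by
eliminating the mass-three field from the Bethe-ansatz model of
Ref.~\cite{KST}.

\subsection{Decay rate}

For $E>0$ we have $K=-i\sqrt E$, and complex conjugation amounts to $K\to-K$
and $\varphi_j\to\pi-\varphi_j$. After the shift $\theta\to\theta+i\pi$, this
leaves $\mathcal Af_\sigma$ unchanged and raises the first family of every root
by $2\pi i$. Hence ${\rm Im}\,J_\sigma=\pi\mathcal A(r_1+r_2+r_3)$. The first
family lies at ${\rm Re}\,\theta>0$ for the dimer root and at
${\rm Re}\,\theta<0$ for the other two. The residue theorem therefore gives
$\int_0^{2\pi}f_\sigma(i\vartheta)\,d\vartheta=2\pi(r_2+r_3-r_1)$. In this
integral $f_\sigma$ can be replaced by $\Omega_\sigma/6$. Thus
${\rm Im}\,J_\sigma=\gamma_\sigma+\Gamma_\sigma$, with
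\begin{equation}
\Gamma_\sigma=-\frac{9\sqrt3}{1024\pi}\,\alpha^2E^5G_\sigma
\int_0^{2\pi}\frac{\sin^23\ell\vartheta\;d\vartheta}
{\prod_{n=0}^2\big|F\big(i\sqrt E\sin(\vartheta+n\pi/3)\big)\big|^2}.
\label{Gamma}
\end{equation}
By Eq.~(\ref{S}), the dissociation probability in each parity sector is
$1-|S_\sigma|^2=4\gamma_\sigma\Gamma_\sigma/|J_\sigma|^2$.

By unitarity, this is also the recombination probability summed over all
incoming three-atom channels. In a gas with $z=n\lambda\ll1$, each channel
carries the flux $z^3e^{-E/T}dE/2\pi$, and the center of mass contributes
$\sqrt3/\lambda$ per unit length. The number of dimers formed per unit length
and time is therefore $k_{\rm rec}n^3$, with
\begin{equation}
\boxed{\,k_{\rm rec}=\frac{\sqrt3}{T}\int_0^\infty dE\,e^{-E/T}
\sum_{\sigma=\pm}\frac{4\gamma_\sigma\Gamma_\sigma}{|J_\sigma|^2}\,}.
\label{rate}
\end{equation}
This formula has several consequences.

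First, $G_+$ is a nonzero polynomial, so $k_{\rm rec}>0$ at every finite width.
The scattering branch decays on both sides of the CIR and at the CIR itself.

Second, $\gamma_\sigma$ and $\Gamma_\sigma$ have the same sign. Hence
$|J_\sigma|\ge|\gamma_\sigma|$ and
$1-|S_\sigma|^2\le4\Gamma_\sigma/\gamma_\sigma=O(E^{3\ell})$. It follows that
$k_{\rm rec}=O(T^3)$ at each fixed field, including $B=B_{1D}$, in line with
the 1D threshold laws of Ref.~\cite{MEG}.

Third, for $g_{bg}=0$ the odd channel is elastic and $\Phi$ contains the factor
$4\nu-3E$. For $\nu>0$, the same bound shows that recombination vanishes
exactly at $E=4\nu/3$.

Finally, consider the super-Tonks-Girardeau side of a wide CIR, with $g_{bg}=0$
and $E\ll\kappa_1^2\ll\nu$. Here $\kappa_1\simeq\alpha^2/2\nu$ and
$Z\simeq2\kappa_1^2/\nu$. Equation (\ref{Jel}) is dominated by the terms with
$\kappa_{2,3}\simeq\pm i\sqrt\nu$ and $a=\pm\pi/2$, which give
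$J_+\simeq3E^2/16\nu^2$. Then $\gamma_+/J_+\simeq6\sqrt3\,\kappa_1^2/\nu$ and
$\Gamma_+/J_+\simeq3\sqrt3E^3/(32\nu\kappa_1^4)$, so that
\begin{equation}
k_{\rm rec}\simeq162\sqrt3\;\frac{T^3}{\alpha^4}\qquad(T\ll\kappa_1^2\ll\nu).
\end{equation}
In this regime the rate is independent of the magnetic field, and it vanishes
in the limit of infinite width.

\section{Summary}

We have solved the three-boson problem of the 1D two-channel model of a CIR,
with the following results.

(1) The three-body determinant factorizes as in Eq.~(\ref{main}). All
corrections to the Bethe ansatz are contained in the two elementary functions
$J_\pm$.

(2) The third virial coefficient is given by Eq.~(\ref{b3}) for any width,
detuning, background coupling and temperature. At a narrow CIR the asymptotic
Bethe ansatz makes an error of order one in this coefficient.

(3) For $g_{bg}\ge0$, atom-dimer scattering is given by Eq.~(\ref{S}). Whenever
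a dimer exists, a dilute thermal gas on the scattering branch decays at the
rate (\ref{rate}), which is nonzero at finite width and is $O(T^3)$ at low
temperature.

The solution relies on Bose symmetry, which reduces the problem to one scalar
function in one wedge. It does not cover the spin-$1/2$ fermions also
considered in Ref.~\cite{Cui}. Three-body forces from virtual transverse
excitations and losses to deeply bound molecules lie outside the model
(\ref{H}).

\begin{thebibliography}{99}
\bibitem{Olshanii} M. Olshanii, Phys. Rev. Lett. {\bf 81}, 938 (1998).
\bibitem{LL} E. H. Lieb and W. Liniger, Phys. Rev. {\bf 130}, 1605 (1963).
\bibitem{McGuire} J. B. McGuire, J. Math. Phys. {\bf 5}, 622 (1964).
\bibitem{Haller} E. Haller {\it et al.}, Science {\bf 325}, 1224 (2009).
\bibitem{Yurovsky05} V. A. Yurovsky, Phys. Rev. A {\bf 71}, 012709 (2005).
\bibitem{Cui} X. Cui, Phys. Rev. A {\bf 86}, 012705 (2012); arXiv:1203.6690.
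\bibitem{KLP} T. Kristensen, X. Leyronas, and L. Pricoupenko, arXiv:1603.07469.
\bibitem{Qin} F. Qin, J.-S. Pan, S. Wang, and G.-C. Guo, arXiv:1702.05761.
\bibitem{YY} C. N. Yang and C. P. Yang, J. Math. Phys. {\bf 10}, 1115 (1969).
\bibitem{Dodd} L. R. Dodd and A. M. Gibbs, J. Math. Phys. {\bf 15}, 41 (1974).
\bibitem{Gurarie} V. Gurarie, Phys. Rev. A {\bf 73}, 033612 (2006).
\bibitem{Qi} R. Qi and X.-W. Guan, arXiv:1210.2596.
\bibitem{KP} T. Kristensen and L. Pricoupenko, arXiv:1506.04169.
\bibitem{YBO} V. A. Yurovsky, A. Ben-Reuven, and M. Olshanii,
Phys. Rev. Lett. {\bf 96}, 163201 (2006); arXiv:physics/0512033.
\bibitem{Yurovsky06} V. A. Yurovsky, arXiv:physics/0601073.
\bibitem{Lamacraft} A. Lamacraft, arXiv:1211.4110.
\bibitem{PP} A. Pricoupenko and D. S. Petrov, arXiv:1907.02236.
\bibitem{wedge3} J. B. McGuire and C. A. Hurst, J. Math. Phys. {\bf 13}, 1595
(1972); M. Gaudin and B. Derrida, J. Phys. (Paris) {\bf 36}, 1183 (1975).
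These works solve diffractive three-body models with energy-independent
couplings.
\bibitem{Malyuzhinets} G. D. Malyuzhinets, Sov. Phys. Dokl. {\bf 3}, 752 (1958).
\bibitem{AL} I. D. Abrahams and J. B. Lawrie, Proc. R. Soc. Lond. A {\bf 451},
657 (1995).
\bibitem{KST} K. K. Kozlowski, E. Sklyanin, and A. Torrielli, arXiv:1607.07685.
In our notation, their mass-three field has detuning $4\nu$ and couples to an
atom and a molecule with strength $\sqrt6\,\alpha$.
\bibitem{BR} P. F. Bedaque and G. Rupak, Phys. Rev. B {\bf 67}, 174513 (2003).
\bibitem{Fokas} A. S. Fokas, Proc. R. Soc. Lond. A {\bf 453}, 1411 (1997).
\bibitem{Simon} B. Simon, {\it Trace Ideals and Their Applications}, 2nd ed.
(AMS, Providence, 2005). Lidskii's theorem states that the trace of a
trace-class operator is the sum of its eigenvalues, counted with algebraic
multiplicity.
\bibitem{Newton} R. G. Newton, {\it Scattering Theory of Waves and Particles},
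2nd ed. (Springer, New York, 1982).
\bibitem{MEG} N. P. Mehta, B. D. Esry, and C. H. Greene, arXiv:quant-ph/0703127.
\end{thebibliography}

\end{document}
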